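# Folds and resonances in the soliton tower of the quantum HMF model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The generalized Gross–Pitaevskii equation of the Hamiltonian Mean Field (HMF) model supports a tower of Mathieu-function solitons, labelled by a level $n$. Its branch structure has been found numerically, and its stability has been studied in the limit where the dimensionless Planck constant $\chi$ vanishes. We determine both at every coupling for all sufficiently large $n$. At any velocity there are exactly two solitons of level $n$ below a single fold at $\chi\simeq0.761/(n+\frac12)$, and none above it. For solitons at rest, one branch is always unstable. The other is linearly stable up to a sharp threshold $\chi\simeq16/n^2$, beyond which it is crossed by closely spaced windows of oscillatory instability. The total width of the windows and their growth rates are smaller than any power of $1/n$, so this branch is stable for nearly all couplings up to the fold.

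## I. Introduction

A solitary wave balances dispersion against nonlinearity, and it is observable only if that balance survives perturbation. With local attractive interactions in one dimension, the stationary bright soliton is nodeless. Long-range interactions can also bind waves with nodes. These are saddle points of the energy, so their stability depends on the detailed spectrum of their excitations.

The HMF model [1], in which particles on a ring attract through a cosine potential, is a simple setting for this problem. Chavanis studied its bosonic ground state [2]. Plestid and O'Dell [3] showed that the magnetized stationary states are self-consistent Mathieu functions, and boosted them to quantized velocities. They found numerically that levels $n\ge2$ have two branches, and argued perturbatively that the upper branch is stable as $\chi\to0$ at fixed $n$. Later work treated quantum fluctuations of the ground state [4]. Uniqueness is known for related nodeless states of the Kuramoto mean field game [5,6], and stable excited states are known for an exactly quadratic interaction [7].

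Here we obtain the full existence and stability diagram of the high levels. We call a soliton *stable* if it has no exponentially growing normal mode. There is an $n_0$ such that the following hold for $n\ge n_0$.

**(A)** At every real velocity there are exactly two solitons of level $n$ for $\chi<\chi_n$, one for $\chi=\chi_n$, and none for $\chi>\chi_n$. Here
$$\chi_n=\frac{C_*+O(n^{-2})}{n+\frac12},\qquad C_*\simeq0.761,$$
and the velocity enters only the error term.

**(B)** At rest, the lower (shallower) branch is unstable for every $\chi<\chi_n$.

**(C)** At rest, the upper branch first loses stability at
$$\chi_n^c=\frac{16}{n^2}\Big[1-\frac{11}{n}+O(n^{-2})\Big].$$

**(D)** For a constant $C$, every interval $[\chi,(1+C\sqrt\chi)\chi]$ inside $[\chi_n^c,\chi_n)$ contains an open window in which this branch is unstable. The total length of its unstable set and all its growth rates are $O(n^{-\infty})$.

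The notation $O(n^{-\infty})$ means $O(n^{-N})$ for every $N$, and $c,C$ denote positive constants independent of $n$ and $\chi$.

Several ingredients have precedents. Helffer and Léautaud counted critical points of high eigenvalues of a quartic oscillator by semiclassical reduction [8]. Our dispersion relation is a quantum counterpart of the Vlasov one [9]. The instability in (B) is of Vakhitov–Kolokolov type [10], and those in (C) and (D) are collisions of modes of opposite energy sign [11].

Section II reduces the problem to a scalar equation, Sec. III proves (A), and Sec. IV proves (B)–(D). We conclude in Sec. V. Two appendices contain the semiclassical estimates and an inequality for the pendulum.

## II. Generalized Gross–Pitaevskii equation

The normalized, $2\pi$-periodic wavefunction obeys
$$i\chi\,\partial_\tau\Psi=\Big[-\frac{\chi^2}{2}\partial_\theta^2-\int_{-\pi}^{\pi}\cos(\theta-\theta')|\Psi(\theta')|^2d\theta'\Big]\Psi. \tag{1}$$
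A wave of fixed shape and velocity $v$ can be written
$$\Psi=\psi(\theta-v\tau)\,e^{iv\theta/\chi}e^{-i(\mu+v^2/2)\tau/\chi},\qquad \psi(\theta+2\pi)=e^{-2\pi i\alpha}\psi(\theta),$$
with $\alpha=v/\chi$. Reference [3] takes $\psi$ periodic, which forces $\alpha\in\mathbb Z$. Allowing Bloch waves admits every velocity.

If the mean field vanishes, $\psi$ is a free wave. Otherwise we choose the origin so that the mean field is $-M\cos\theta$ with $M>0$. We call these solutions solitons, and count them up to rotation and phase. With $h=\chi/\sqrt M$, the profile is an eigenfunction of
$$\hat H=-\tfrac12h^2\partial_\theta^2-\cos\theta .$$
The Mathieu parameter of Ref. [3] is $q=4/h^2$.

The eigenvalues $e_0<e_1<\cdots$ are simple, by Ince's theorem when $2\alpha\in\mathbb Z$ [12]. The normalized densities $|\psi_l|^2$ are therefore even. Put $m_l(h)=\langle\psi_l|\cos\theta|\psi_l\rangle$. At fixed $\alpha$, solitons of level $n$ correspond one-to-one to solutions of
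$$\chi^2=h^2m_n(h). \tag{2}$$
The Hellmann–Feynman theorem and the min–max principle give
$$h\,\partial_he_l=2T_l,\qquad T_l:=e_l+m_l>0,\qquad e_l+1\ge h^2l^2/8 . \tag{3}$$

## III. Self-consistent Mathieu functions

### A. A recurrence for products

Let $\rho$ be a product of two solutions with energies $e$ and $e'$, and let $V=-2h^{-2}\cos\theta$. Repeated differentiation gives the classical product equation
$$\rho''''=(2V'\rho+4V\rho')'-4h^{-2}(e+e')\rho''-4h^{-4}(e-e')^2\rho .$$
For periodic $\rho$, its Fourier coefficients satisfy
$$\Big[\frac{h^2k^4}{2}-2(e+e')k^2+\frac{2(e-e')^2}{h^2}\Big]\rho_k=k\big[(2k-1)\rho_{k-1}+(2k+1)\rho_{k+1}\big]. \tag{4}$$

First take $\alpha=0$ and $\rho=\psi_l\psi_n$, with real eigenfunctions and $l\ne n$. Orthogonality gives $\rho_0=0$. If also $\rho_1=0$, Eq. (4) would force $\rho\equiv0$. Since $\psi_l$ has parity $(-1)^l$,
$$b_l:=\langle\psi_l|A|\psi_n\rangle\neq0,\qquad A=\begin{cases}\cos\theta,& l-n\text{ even},\\ \sin\theta,& l-n\text{ odd}.\end{cases} \tag{5}$$

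Next take any $\alpha$ and $\rho=|\psi_n|^2$. The numbers $s_k=(-1)^{k+1}\langle\cos k\theta\rangle$ obey $s_0=-1$, $s_1=m_n$, $|s_k|\le1$ and
$$(2k+1)(s_{k+1}-s_k)=(2k-1)(s_k-s_{k-1})+4k\big(e_n-1-\tfrac18h^2k^2\big)s_k. \tag{6}$$
We claim that there is a $\delta>0$ such that, for large $n$,
$$e_n\ge1-\delta\quad\Longrightarrow\quad m_n<0. \tag{7}$$

Otherwise there is a sequence with $n\to\infty$, $m_n\ge0$ and $\liminf e_n\ge1$. By Eq. (3), $h^2/e_n\to0$. Along a subsequence one of two cases occurs.

- If $e_n\to\infty$, the $k=1$ equation gives $s_2\ge\frac13$. The $k=2$ equation then makes $s_3$ unbounded.
- If $e_n$ converges, we pass to the limit in Eq. (6). Induction gives $s_{k+1}-s_k\ge1/(2k+1)$, so $s_k$ is unbounded.

Both cases contradict $|s_k|\le1$, which proves Eq. (7).

For any levels with $(e_l,h)\to(1,0)$, the same limit gives $s_{k+1}-s_k=(1+\lim m_l)/(2k+1)$. Boundedness then requires
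$$T_l\to0\quad\text{as }(e_l,h)\to(1,0). \tag{8}$$

### B. The classical pendulum

Consider an orbit of energy $e=2x-1\in[-1,1)$. Its action, frequency, mean of $\cos\theta$ and mean kinetic energy are
$$I=\frac8\pi[E-(1-x)K],\qquad\Omega=\frac{\pi}{2K},\qquad m=\frac{2E}{K}-1,\qquad T=e+m=\frac{I\Omega}{2},$$
where $K,E$ are the complete elliptic integrals of parameter $x$. Write $e=F_0(I)$, use primes for $\partial_I$, and set $Y=T^2/(1-e^2)$. The differential equations for $K$ and $E$ give
$$m_e=-\frac{1+Y}{2},\qquad T_e=\frac{1-Y}{2},\qquad Y_e=\frac{T(1-m^2)}{(1-e^2)^2},\qquad \frac{I\Omega'}{\Omega}=-Y. \tag{9}$$
Thus $Y$ increases, $T$ is strictly concave in $e$, and $\Omega'<0$. At small action,
$$F_0=-1+I-\frac{I^2}{16}-\frac{I^3}{256}+\cdots,\qquad m=1-\frac I2+\cdots,\qquad Y=\frac I8\Big(1+\frac{5I}{16}+\cdots\Big). \tag{10}$$

Define $f=(I^2m)'/2I=m-T(1+Y)/2$. It equals $1$ at $e=-1$, and
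$$f_e=-\tfrac14(1+Y)(3-Y)-\tfrac12TY_e .$$
At $e=0.2$, the tabulated values $K=1.94957$ and $E=1.29843$ give $m=0.3320$, $Y=0.2948$ and $f=-0.0124$.

Every zero of $f$ has $Y\le1$. For $e<0$ this follows from the monotonicity of $Y$. For $e\ge0$ it follows from $T\ge m=T(1+Y)/2$. Hence $f_e<0$ at every zero, so $f$ has exactly one zero. It is simple and lies below $0.2$, at $e_*\simeq0.188$. We define
$$C_*=\max I\sqrt m\simeq0.761 .$$

### C. A single fold

By Eqs. (3) and (7), for large $n$ all solitons lie in the interval of $h$ on which $e_n\le1-\delta$. There $h\le4/n$. With $I=(n+\frac12)h$, Appendix A gives $m_n=m(I)+O(h^2)$, and this estimate may be differentiated with $h\partial_h$. Therefore
$$\frac1{2h}\,\partial_h(h^2m_n)=f+O(h^2),$$
together with its first $h\partial_h$ derivative.

It follows that $h^2m_n$ rises from zero to a single nondegenerate maximum and then decreases strictly. By Eq. (7), it is negative at the end of the interval. Its maximum is $[C_*^2+O(n^{-2})]/(n+\frac12)^2$, which proves (A). The upper branch is the part with $d\chi/dh>0$, and the lower branch is the part with $d\chi/dh<0$.

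## IV. Linear stability analysis

### A. Exact dispersion relation

From now on $\alpha=0$. Substituting $\Psi=(\psi_n+U+iW)e^{-i\mu\tau/\chi}$ into Eq. (1) and linearizing gives
$$\chi U_\tau=LW,\qquad\chi W_\tau=-(L-2P)U,$$
where $L=M(\hat H-e_n)$ and $PU=\sum_{A=\cos,\sin}A\psi_n\langle A\psi_n|U\rangle$.

Take modes proportional to $e^{-i\sqrt M\nu\tau}$ with $\nu\ne0$, and put $\nu_l=(e_l-e_n)/h$. The two parities decouple into a cosine sector and a sine sector. In each, the coefficients of $U=\sum_{l\ne n}U_l\psi_l$ obey
$$(\nu_l^2-\nu^2)U_l=\frac{2\nu_lb_l}{Mh}\sum_{l'}b_{l'}U_{l'} .$$
A growing mode therefore exists if and only if, in one of the sectors,
$$D(z)=M-\sum_{l>n}\frac{w_l}{\nu_l^2-z}+\sum_{l<n}\frac{w_l}{\nu_l^2-z},\qquad w_l=\frac{2|\nu_l|b_l^2}{h}, \tag{11}$$
has a zero $z=\nu^2$ outside $[0,\infty)$. Every weight $w_l$ is positive, by Eq. (5).

Two values of $D$ are known exactly:
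$$D_{\sin}(0)=0,\qquad D_{\cos}(0)=m_n+\frac h2\partial_hm_n=\frac\chi h\frac{d\chi}{dh}. \tag{12}$$
The first follows from $(\hat H-e_n)\partial_\theta\psi_n=-\sin\theta\,\psi_n$. The second is the static response to a change in the depth of the potential, which is equivalent to rescaling $h$.

Since $D\to M>0$ as $z\to-\infty$, any soliton with $d\chi/dh<0$ has a negative zero and is unstable. This holds for every $n$, and it proves (B).

The zero in the sine sector is the translation mode. Reference [3] assigned this mode a frequency of order $\chi^{3/2}$, or $\chi^2$ for $n=0$. Equation (12) shows that its frequency vanishes exactly.

### B. Low frequencies

Let $h$ be small and $F_0(I)\le0.2$, where $I=(n+\frac12)h$. This covers the whole upper branch for large $n$, and its strong-coupling end for every $n$. In this range $M>0.3$.

Write $\nu_j^\pm=|\nu_{n\pm j}|$, with $j$ even in the cosine sector and odd in the sine sector. Choose an integer $r_0$ of the opposite parity with $h^{-1/4}\le r_0<h^{-1/4}+2$. Call a pole *low* if $j<r_0$ and *high* otherwise, and split $D=M-\Pi_{\rm lo}-\Pi_{\rm hi}$ accordingly.

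Appendix A shows that, for $j\le Ch^{-1/2}$,
$$\nu_j^\pm=j\Omega\pm\tfrac12j^2h\Omega'+O(j^3h^2),\qquad\nu_j^--\nu_j^+\ge cj^2h. \tag{13}$$
It also shows that the high poles have total weight $\varepsilon=O(h^\infty)$, and that
$$\Pi_{\rm lo}=\sum_{j<r_0}j\,\partial_I\Big[\frac{2j\Omega\,a_j^2}{j^2\Omega^2-\nu^2}\Big]+O(h) \tag{14}$$
whenever $\pm\nu$ is at least $\Omega$ away from every low $j\Omega$. Here $a_j$ is the modulus of the $j$th Fourier coefficient of $A$ along the classical orbit. It decays exponentially in $j$.

Two facts follow from Eq. (14).

1. We have $\Pi_{\rm lo}=o(1)$ uniformly for $|z|\ge r_0^2\Omega^2$. In particular, $D=M+o(1)$ on the circle $|z|=r_0^2\Omega^2$. Thus $D$ has as many zeros as poles inside this circle.
2. We have $D>0$ at the test points $z=(j+1)^2\Omega^2$, for every low $j$ of the sector. This is the inequality proved in Appendix B.

We add $z=-r_0^2\Omega^2$ as the first test point. By Eq. (13), consecutive test points enclose the pole $(\nu_j^+)^2$ followed, if $j\le n$, by the pole $(\nu_j^-)^2$.

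Now $D\to-\infty$ just to the left of $(\nu_j^+)^2$, and also just to the right of $(\nu_j^-)^2$. Each pole therefore produces its own real zero, between itself and a test point. By the first fact, there are no other zeros inside the circle.

Only the zero to the left of the first pole can be negative, and it has the sign of $D(0)$. By Eq. (12), it is nonnegative in both sectors on the upper branch. Thus there is no low-frequency instability.

### C. High frequencies

Let $z$ be a zero with $|z|\ge r_0^2\Omega^2$. Then $|\Pi_{\rm hi}(z)|\ge M/2$, which is impossible for negative $z$. Suppose that $z$ is not real.

Let $S_+$ and $S_-$ be the sums of $w_l/|\nu_l^2-z|^2$ over the high poles with $l>n$ and $l<n$, respectively. The Cauchy–Schwarz inequality gives
$$S_++S_-\ge M^2/4\varepsilon .$$
The low poles have total weight $O(1/h)$ and lie at distance at least $c$ from $z$. The condition $\operatorname{Im}D=0$ therefore gives
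$$|S_+-S_-|\le C/h .$$
Hence $S_\pm\ge M^2/16\varepsilon$, and $z$ lies within $4\varepsilon/M$ of a high pole of each kind.

It follows that every growth rate is $O(h^\infty)$. It also follows that instability requires a resonance
$$R:=e_l+e_{l'}-2e_n=O(h^\infty),\qquad l<n<l',\quad l'-l\text{ even},\quad n-l\ge h^{-1/4}. \tag{15}$$
Physically, two condensate particles scatter into the levels $l$ and $l'$ while conserving energy.

### D. Threshold and windows

For $j\le\min(n,Ch^{-1/2})$, Appendix A gives the gap
$$\Gamma_j:=\nu_{j+2}^+-\nu_j^-=2\Omega\Big[1-\frac{(j+1)^2}{J^2}\Big]+O(h),\qquad J^2=\frac{2n+1}{Y(I)}. \tag{16}$$
Here $J$ is of order $h^{-1/2}$. It decreases with $h$, since Eq. (9) gives
$$-h\partial_h\ln J=\frac{1-m^2}{1-e^2}\ge c. \tag{17}$$

Suppose first that $J\ge n+1+C\sqrt h$, with $C$ large enough. Then $\Gamma_j\ge h$ for all $j\le n$. By Eq. (13), each $\nu_j^-$ lies between $\nu_j^+$ and $\nu_{j+2}^+$, at distance at least $ch$ from both. This excludes Eq. (15), so the soliton is stable. In particular, the strong-coupling branch of every fixed level is stable for sufficiently small $\chi$.

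Conversely, *a closing gap forces an instability*. Let $j$ be of order $h^{-1/2}$. Suppose that $\Gamma_j(h_1)\ge h_1$, and that $\Gamma_j$ first vanishes at $h_2>h_1$. On $[h_1,h_2)$ the poles $(\nu_j^-)^2$ and $(\nu_{j+2}^+)^2$ are adjacent, and $D\to-\infty$ at both ends of the gap between them.

- At $h_1$ we have $D=M+o(1)$ at the midpoint, so the gap contains real zeros.
- As $h\uparrow h_2$, the two weights stay nonzero by Eq. (5). The maximum of $D$ on the gap tends to $-\infty$, so the gap contains no zeros.

Zeros move continuously and cannot cross a pole. They must therefore leave the real axis, and they stay off it for an open set of $h$ in $(h_1,h_2)$.

Apply this with $j=n$. The first instability occurs at $J=n+1+O(1/n)$, near the resonance $e_0+e_{2n+2}=2e_n$. Equations (10) and (16) then give
$$h=\frac{16}{(n+1)^2}\Big[1-\frac5n+O(n^{-2})\Big],\qquad\sqrt M=1-\frac4n+O(n^{-2}).$$
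Multiplying these proves (C).

For any larger $h$, choose $j=\lfloor J\rfloor-2\le n$, so that $\Gamma_j\ge c\sqrt h$. By Eq. (17), multiplying $h$ by $1+C\sqrt h$ lowers $J$ by at least $3$, which closes this gap. Since $\chi/h=\sqrt{m_n}$ decreases with $h$, this proves the first part of (D).

### E. Total width of the windows

On the unstable part of the upper branch, $cn^{-2}\le h\le Cn^{-1}$. Fix a large $N$ and put $\eta=n^{-N}$. By Eq. (15), each unstable $h$ has $|R|\le\eta$ for some admissible pair $(l,l')$. Then $e_{l'}\le2$, so Eq. (3) leaves only $O(n^3)$ pairs.

Fix a pair, and restrict $h$ to the interval on which $n-l\ge h^{-1/4}$. By Eq. (3),
$$h\partial_hR=2(T_l+T_{l'}-2T_n).$$
For a small fixed $\delta$, we split the range of $h$ into three intervals according to the increasing function $e_{l'}$.

*Inside the well, $e_{l'}\le1-\delta$.* Each of the three kinetic energies equals $T(e)+O(h^2)$ at its own energy. Wherever $|R|\le\eta$, strict concavity of $T$ gives
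$$h\partial_hR\le-c(e_n-e_l)^2+O(h^2+\eta)\le-c'h^{3/2}.$$
The set $|R|\le\eta$ is thus an interval of length $O(n\eta)$.

*Near the separatrix, $|e_{l'}-1|\le\delta$.* Where $|R|\le\eta$ we have $e_n\ge-\delta$, so $T_n\ge c$. Also $T_l\le T_n+O(h^2)$, because $T$ increases for $e\le0.2$. By Eq. (8), $T_{l'}$ is small if $\delta$ is small. Hence $h\partial_hR\le-c'$, and the same length bound holds.

*Above the barrier, $1+\delta\le e_{l'}\le2$.* Resonance requires $e_n\ge0$, so $I$ is of order one. Extend $F_0$ to $I>8/\pi$ by letting $2\pi I$ be the phase-space area below the energy $F_0$. Appendix A gives, together with derivatives in $I$,
$$R=F_0(\xi I)+F_0(\xi'I)-2F_0(I)+O(1/n),$$
where $\xi=(2l+1)/(2n+1)$ and $\xi'=(2l'+1)/(2n+1)$.

The leading term is analytic in $I$. It does not vanish identically, because as $\xi'I\downarrow8/\pi$ the second derivative of its middle term diverges while the other two terms remain analytic.

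By compactness in $(I,\xi,\xi')$, there is an integer $s$, independent of $n$, such that some derivative of $R$ of order at most $s$ has modulus at least $c$ at each point. Divide the range into $O(1)$ intervals, on each of which one fixed derivative is bounded below. The set $|R|\le\eta$ then has measure $O(\eta^{1/s})$.

Summing over pairs gives total measure $O(n^{4-N/s})$. Since $N$ is arbitrary and $d\chi/dh$ is bounded, this completes the proof of (D).

## V. Conclusions

Each high level of the soliton tower consists of two branches joined at one fold. At rest, the lower branch is unstable, and the upper branch is stable outside a set of superpolynomially small measure. This set begins at $\chi\simeq16/n^2$, far inside the range $\chi\lesssim1.23/(2n+1)$ in which Ref. [3] identifies the states as localized solitons. An expansion at fixed $n$ does not detect it.

We have not computed $n_0$, so the exact two-branch count remains a numerical observation for the finitely many levels $2\le n<n_0$. Our stability results are linear. They apply to solitons at rest and, by Galilean invariance, to those with $v/\chi\in\mathbb Z$.

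Low levels can behave differently. For $n=1$ and $h\to\infty$, we have $\psi_1\to\sin\theta/\sqrt\pi$ and $h^2M\to\frac13$. With $z=h^2\zeta/4$, Eq. (11) becomes
$$\frac{h^2}{2}D_{\sin}\to\frac16+\frac1{1-\zeta}-\frac{3}{2(9-\zeta)},$$
whose zeros are $(7\pm i\sqrt{167})/2$. The $n=1$ soliton is therefore unstable near its onset at $\chi=1/\sqrt3$.

## Appendix A: Semiclassical asymptotics

**Energies.** We use the Bohr–Sommerfeld rule to all orders, including the bottom of the well [13]. For each $\delta>0$ there is a function $F(I;h)=F_0(I)+O(h^2)$, smooth up to $I=0$ and $h=0$, such that
$$e_l=F\big((l+\tfrac12)h;h\big)+O(h^\infty)\quad\text{uniformly for }e_l\le1-\delta. \tag{A1}$$
This holds on the ring uniformly in $\alpha$, since the eigenfunctions are $O(h^\infty)$ near $\theta=\pi$. For $\alpha=0$ and $1+\delta\le e_l\le2$, the rule holds with $l+\frac12$ replaced by $2\lceil l/2\rceil$.

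The remainder may be differentiated. Neighbouring levels (of equal parity, when above the barrier) are at least $ch$ apart. Analytic perturbation theory therefore bounds each $h$-derivative of $e_l$ by a power of $1/h$. Landau–Kolmogorov interpolation with the $O(h^\infty)$ bound then makes every derivative of the remainder $O(h^\infty)$.

Equation (3) now gives $m_l=m\big((l+\frac12)h\big)+O(h^2)$ inside the well, with all $h\partial_h$ derivatives. Taylor expansion of Eq. (A1), with $F_0''\le-c$, gives Eq. (13). It also gives
$$\Gamma_j=2\Omega+(j+1)^2h\Omega'+O(h+j^2h^2+j^4h^3),$$
which is Eq. (16).

**High poles.** The $N$-fold commutator of $\hat H/h$ with $A$ is a polynomial in $h\partial_\theta$ with bounded coefficients. Applying it to $\psi_n$ shows that $\sum_l\nu_l^{2N}b_l^2\le C_N$. High poles have $|\nu_l|\ge ch^{-1/4}$, so $\varepsilon=O(h^\infty)$.

**Low poles.** Put $B_j^\pm=b_{n\pm j}^2$, with $B_j^-=0$ for $j>n$. We show that, for low $j$ and every $N$,
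$$B_j^\pm=a_j^2+O(hj^{-N}),\qquad B_j^+-B_j^-=hj\,(a_j^2)'+O(h^2j^{-N}). \tag{A2}$$
We use the semiclassical functional calculus and Egorov's theorem [14].

Let $\hat I$ be the function of $\hat H$ obtained by inverting $F$ in the well and extending smoothly. Its eigenvalues in the well are $(l+\frac12)h+O(h^\infty)$. Let $\tilde A=g(\hat H)Ag(\hat H)$, where the smooth cutoff $g$ equals $1$ up to energy $\frac12$ and vanishes above $\frac34$. Define
$$A_j=\frac1{2\pi}\int_0^{2\pi}e^{-ijt}\,e^{it\hat I/h}\tilde A\,e^{-it\hat I/h}\,dt .$$
This operator raises the level by $j$. Up to $O(h^\infty)$, we therefore have $B_j^+=\langle A_j^\dagger A_j\rangle$ and $B_j^-=\langle A_jA_j^\dagger\rangle$ in the state $\psi_n$.

By Egorov's theorem, $A_j$ is pseudodifferential. Where $g=1$, its principal symbol is $a_j(I)e^{ij\vartheta}$ up to a constant phase, with $\vartheta$ the angle variable. The conjugated operator is smooth in $t$ and periodic modulo $O(h^\infty)$. Integration by parts thus makes the symbol of $A_j$ and its derivatives $O(j^{-N})$.

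The leading symbols of the products and of $[A_j^\dagger,A_j]$ are $a_j^2$ and $hj(a_j^2)'$. Both are smooth functions of the energy, so the functional calculus gives Eq. (A2).

Finally, with $\varphi(y)=(y-\nu)^{-1}+(y+\nu)^{-1}$,
$$\Pi_{\rm lo}=\frac1h\sum_{j<r_0}\big[B_j^+\varphi(\nu_j^+)-B_j^-\varphi(\nu_j^-)\big].$$
Inserting Eqs. (13) and (A2) gives Eq. (14).

## Appendix B: Positivity of the classical dispersion function

Let $Q$ be the elliptic nome. The Fourier series of the Jacobi functions [12] give
$$a_j=\frac{4j\Omega^2Q^{j/2}}{1-(-Q)^j},\qquad\partial_I=\gamma\,Q\partial_Q,\qquad\gamma=\frac{\Omega^3}{2x(1-x)} .$$
Define
$$y_j=\frac{2j^2a_j^2}{\Omega},\qquad t_j=\frac{1+(-Q)^j}{1-(-Q)^j},\qquad\beta=-Q\partial_Q\ln\Omega=\frac{4\sum_{k\ge1}k^2Q^{k^2}}{1+2\sum_{k\ge1}Q^{k^2}} .$$
Let $r$ be an integer whose parity is opposite to that of the sector. At $\nu=r\Omega$, the sum in Eq. (14), extended to all $j$ of the sector, is
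$$\Pi^{\rm cl}(r)=\gamma\sum_jy_j\Big[\frac{jt_j-3\beta}{j^2-r^2}+\frac{2\beta r^2}{(j^2-r^2)^2}\Big]. \tag{B1}$$
At the test points, $D=m-\Pi^{\rm cl}(r)+O(h)$. Letting $h\to0$ in $D_{\sin}(0)=0$ gives $m=\Pi^{\rm cl}_{\sin}(0)$.

For $e\le0.2$ we have $Q\le0.058$. Hence $\beta\le0.21$, $0.89\le t_j\le1$ for odd $j$, and $1\le t_j\le1.01$ for even $j$. Moreover,
$$y_3\le0.31\,y_1,\qquad\sum_{j\ge5,\ \rm odd}y_j\le0.01\,y_1,\qquad\sum_{j\ge4,\ \rm even}y_j\le0.06\,y_1 .$$

*Sine sector, $r=2,4,\dots$* Here $m-\Pi^{\rm cl}(r)=\gamma\sum_jy_jd_j$, with
$$d_j=\frac{r^2(jt_j-3\beta)}{j^2(r^2-j^2)}-\frac{2\beta r^2}{(r^2-j^2)^2}.$$
For $r=2$, we find $d_1\ge0.16$ and $d_3\ge-0.28$. For $r\ge4$, we find $d_1\ge0.23$ and $d_3\ge-0.14$. For $j\ge5$, the condition $|r-j|\ge1$ gives $d_j\ge-\frac12-2\beta(6/11)^2\ge-0.63$. Therefore
$$m-\Pi^{\rm cl}(r)\ge(0.16-0.28\times0.31-0.63\times0.01)\,\gamma y_1>0.06\,\gamma y_1 .$$

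*Cosine sector, $r=3,5,\dots$* All terms of $\Pi^{\rm cl}_{\sin}(0)$ are positive, so $m\ge(t_1-3\beta)\gamma y_1\ge0.26\,\gamma y_1$.

For $j<r$, the bracket in Eq. (B1) is negative, since $r^2/(r^2-j^2)\le j$ and $j-3\beta-2\beta j>0$. For $j>r$ we have $j\ge4$, and the bracket is at most $1.01\times\frac47+\frac\beta2<0.7$. Therefore
$$m-\Pi^{\rm cl}(r)\ge(0.26-0.7\times0.06)\,\gamma y_1>0.2\,\gamma y_1 .$$

The factor $\gamma y_1=16\Omega^6Q/[x(1-x)(1+Q)^2]$ is positive and continuous, and tends to $1$ as $x\to0$. Both bounds are thus uniform for $e\le0.2$, as Sec. IV B requires.
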